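# The correction-to-scaling exponent of the cluster-size distribution for 2d percolation in the scaling limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the corrections to the size distribution of a critical two-dimensional percolation cluster in the scaling limit. For the cluster attached to a disc, we prove that the size exceeds $s$ with probability
$$As^{-5/91}\left[1+b\,s^{-72/91}+O(s^{-1+\varepsilon})\right].$$
Thus $72/91$ is the only correction exponent below 1 that can occur. The proof extends to the continuum Fortuin–Kasteleyn clusters with $0<Q<4$, where it gives the conjectured exponent $8/[(2g+1)(2g+3)]$. The dependence of the amplitude on the seed is found exactly. We show that the amplitude is nonzero when a generic multiple of $(\text{radius})^{91/48}$ is added to the size. For the size alone, its nonvanishing remains open.

## 1. Introduction

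At the percolation threshold, cluster sizes follow a power law, and precise numerical work depends on how fast that law is approached. The rate is described by the correction-to-scaling exponent $\Omega$. Ziff [1] reviewed several decades of determinations of $\Omega$, together with those of the square-lattice site threshold and the susceptibility amplitude ratio, and concluded that $\Omega=72/91$ in two dimensions.

The theory behind this value concerns the radius of a cluster rather than its size. In this paper we treat the size itself and prove a two-term expansion of its distribution. We work in the scaling limit with a seed of fixed radius, which is also the setting of the crossing formula used in the earlier arguments. The threshold and the susceptibility ratio are not considered.

## 2. Corrections to scaling

The probability that a given site belongs to a cluster of at least $s$ sites is expected to behave as
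$$P_{\ge s}\sim s^{2-\tau}\,(1+\mathrm{const}\cdot s^{-\Omega}+\cdots),\qquad \tau=187/91. \tag{1}$$
Table 1 lists some of the values proposed for $\Omega$.

**Table 1.** Determinations of $\Omega$. Entries before 2011 are taken from [1].

| year | author | method | result |
|---|---|---|---|
| 1976 | Gaunt & Sykes | series | 0.75(5) |
| 1980 | Pearson | conjecture | 64/91 |
| 1983 | Aharony & Fisher | analytic correction | 55/91 |
| 1999 | Ziff & Babalievski | MC | 0.77(2) |
| 2003 | Aharony & Asikainen [3] | Coulomb gas | 72/91 |
| 2011 | Ziff [2] | annulus formula [4], MC | $\le 72/91$, equality conjectured |
| 2024 | Sun, Xu & Zhuang [5] | proof of the annulus formula | exponent 3/2 for the radius |
| 2024 | Xu et al. [6] | Coulomb gas, MC | $8/[(2g+1)(2g+3)]$ conjectured for Potts clusters |

The arguments in [2, 6] take the correction to the probability of reaching distance $R$ and substitute $s\sim R^D$, where $D$ is the fractal dimension. This step is heuristic. It also leaves room for larger corrections coming from the relation between size and radius, which is why [2] obtains only an inequality. The exact results on annulus crossing [5] and conformal radii [8] do not address this point. Our theorem excludes such corrections.

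### The model

Fix $\kappa\in(4,8)$ and put
$$g=\frac4\kappa,\qquad \eta=g-\frac12,\qquad \lambda_k=\frac{(k+\eta)(k+1-\eta)}{2g},\qquad D=2-\lambda_0=\frac{(2g+1)(2g+3)}{8g}.$$
Since $1/2<g<1$, we have
$$1<D<2,\qquad \lambda_1-\lambda_0=1/g,\qquad \lambda_1<D,\qquad \lambda_2>2. \tag{2}$$
Percolation is the case $\kappa=6$ [11], with $\eta=1/6$, $\lambda_0=5/48$, $\lambda_1=77/48$ and $D=91/48$. Other values of $\kappa$ give the continuum model of Fortuin–Kasteleyn clusters with $Q=4\cos^2\pi g$.

Let $\Delta=\{|z|>1\}\cup\{\infty\}$. The seed is the unit disc, with a boundary arc of length $\theta\in(0,2\pi]$ wired. We use two known constructions.

**The cluster** ([9]; see also [8] and [10, §2]). Run the branching $\mathrm{SLE}_\kappa(\kappa-6)$ in $\Delta$ from one end of the arc, with force point at the other. Follow each branch until the wired arc has zero harmonic measure from its target. The domain of the branch at that moment is a *hole*. The cluster $\mathcal C$ is the complement of the holes, and its law is $\mathbb P_\theta$. The construction is conformally invariant, and for $\theta=2\pi$ it gives the gasket of the conformal loop ensemble $\mathrm{CLE}_\kappa$.

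For the branch aimed at $\infty$, let $f_t$ map $\Delta$ conformally onto the unexplored domain $U_t$, with $f_t(\infty)=\infty$ and $|f_t'(\infty)|=e^t$. The length $\theta_t$ of the wired arc in this coordinate satisfies
$$d\theta_t=\sqrt\kappa\,dW_t+\tfrac{\kappa-4}{2}\cot(\theta_t/2)\,dt, \tag{3}$$
where $W$ is a Brownian motion. It is reflected instantaneously at $2\pi$ and hits $0$ at a finite time $T$. (The angle used in [8, 10] is $2\pi-\theta_t$.) The radius of the cluster is $R=e^T$, the logarithmic capacity of the complement of the hole $U_T$.

The Markov property states that, given the branch up to a stopping time $t<T$, the set
$$\mathcal C'=f_t^{-1}(\mathcal C\cap U_t)$$
has law $\mathbb P_{\theta_t}$, up to a rotation. Primes will denote quantities belonging to $\mathcal C'$, except that $f'$ is a derivative.

**The size** ([12, 13]). A random set $E$ has *content* $\mu$ if the measures $\delta^{D-2}\mathbf 1\{\mathrm{dist}(z,E)<\delta\}\,d^2z$ converge vaguely in probability to $\mu$ as $\delta\to0$. Miller and Yuan [13] prove that the $\mathrm{CLE}_\kappa$ gasket has a nonzero content, and that the content of each compact subset of the domain has finite moments of all orders. For $\kappa=6$ they identify it with the limit, constructed in [14], of the normalized number of cluster sites on the triangular lattice.

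Lemma 1 below extends the content $\mu$ to every $\theta$. The size of the cluster is $M=\mu(\Delta)$. We treat the family
$$S=M+\beta R^D,\qquad \beta\ge0,$$
in which $\beta=0$ is the size itself.

### The result

Write $x=\sin^2(\theta/4)$ and $x_*=(1+\eta)/2$.

**Theorem 1.** *There are constants $A>0$ and $B\in\mathbb R$, depending only on $\kappa$ and $\beta$, such that for every $\varepsilon>0$, uniformly in $\theta$ as $s\to\infty$,*
$$\mathbb P_\theta(S>s)=A\,x^{\eta}s^{-\lambda_0/D}\left[1+B\,(x-x_*)\,s^{-\Omega}\right]+O(s^{-2/D+\varepsilon}), \tag{4}$$
*where*
$$\Omega=\frac1{gD}=\frac{8}{(2g+1)(2g+3)}<1.$$

For percolation with a fully wired disc, (4) reads
$$\mathbb P(M>s)=A\,s^{-5/91}\left[1+\tfrac{5}{12}B\,s^{-72/91}+O(s^{-1+\varepsilon})\right].$$
In particular, there is no correction with exponent $55/91$ or $64/91$. A term of relative order $1/s$ is already produced by adding a constant to the size, so a substantially smaller remainder is not to be expected.

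## 3. The determination of $\Omega$

The diffusion (3) and its leading eigenvalue were used for the radius by Lawler, Schramm and Werner [7], and the full law of $T$ was found in [8]. Our main step is to show that restarting the exploration changes the size by only $O(1)$, however large the cluster is. Comparing a variable with a rescaled copy of itself is an idea from implicit renewal theory [15].

Constants $C,c>0$ may change from line to line, and never depend on $\theta$. We use two classical estimates [16]. The growth theorem and the area theorem give, for $|z|>1$,
$$\frac{(|z|-1)^2}{|z|}\le e^{-t}|f_t(z)|\le\frac{(|z|+1)^2}{|z|},\qquad \Big|\,e^{-t}|f_t'(z)|-1\Big|\le\frac1{|z|^2-1}. \tag{5}$$
The complement of $U_t$ lies in $\{|w|\le4e^t\}$. Hence $\mathcal C$ lies in this disc when $T\le t$.

The second bound in (5) has no term of order $1/|z|$. This is what excludes a correction of order $1/R$, that is, $s^{-48/91}$ in percolation.

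### 3.1 Restarting the exploration

**Lemma 1.** *The cluster has a content under every $\mathbb P_\theta$. On $\{T>t\}$,*
$$\mu(f_t(E))=\int_E|f_t'|^D\,d\mu'\qquad\text{for Borel sets }E\subset\Delta. \tag{6}$$

*Proof.* Suppose a set $G$ has content $\mu$, and let $h$ be a conformal map, possibly random, on an open subset of the domain. Any sequence $\delta_n\to0$ has a subsequence along which, almost surely, the approximating measures at scales $\delta_n/a$ converge to $\mu$ for every rational $a>0$.

Take a small disc on which $a_1<|h'|<a_2$, with $a_1,a_2$ rational. For small $\delta$, the preimage of the $\delta$-neighborhood of $h(G)$ lies there between the $\delta/a_2$- and $\delta/a_1$-neighborhoods of $G$. Areas are multiplied by $|h'|^2$. So every limit point of the approximating measures of $h(G)$, pulled back to this disc, lies between $a_2^{D-2}|h'|^2\mu$ and $a_1^{D-2}|h'|^2\mu$. Shrinking the discs shows that $h(G)$ has content $h_*(|h'|^D\mu)$.

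Apply this first to inversion, which transports the result of [13] to $\Delta$. Next apply it to $f_t^{-1}$ at the first time $t$ at which the diffusion started from $2\pi$ reaches $\theta$. This gives the content under $\mathbb P_\theta$. The same rule then gives (6). ∎

Define
$$\xi=\int|z|^{-2}\,\mu(dz).$$

**Lemma 2.** *For every $n\ge1$, $\sup_\theta\mathbb E_\theta\,\xi^n<\infty$.*

*Proof.* Write $\|\cdot\|$ for the supremum over $\theta$ of the $L^n(\mathbb P_\theta)$ norm, and let $\mathcal A=\{3\le|z|\le100\}$.

*A fixed annulus.* Choose $t_0$ with $\mathbb P_{2\pi}(T\le t_0)\ge1/2$. Start from $2\pi$ and stop at the first time $t$ with $\theta_t=\theta$. With probability at least $1/2$ we have $t\le t_0$. On this event, (5) and (6) give
$$\mu'(\mathcal A)\le C\,\mu\big(\{4/3\le|w|\le103e^{t_0}\}\big).$$
The right side has all moments by [13]. The Markov property therefore gives $\|\mu(\mathcal A)\|<\infty$.

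*Far from the seed.* Let $\mathcal A_j=\{10e^j\le|w|\le10e^{j+1}\}$ for $j\ge0$. If $T\le j$, then $\mu(\mathcal A_j)=0$. Otherwise (5) shows that $\mathcal A_j\subset f_j(\mathcal A)$ and that $|f_j'|\le2e^j$ on $\mathcal A$. Hence $\|\mu(\mathcal A_j)\|\le Ce^{Dj}$. The region $|w|\ge10$ thus contributes at most $C\sum_je^{(D-2)j}$ to $\|\xi\|$, which is finite because $D<2$.

*Near the seed.* Let $0<d\le9$. Choose $a\in[0,1)$ so that the automorphism $\psi(z)=(z+a)/(1+az)$ of $\Delta$ sends $10$ to $1+d$. On the disc $|z-10|<1$, the derivative $|\psi'|$ is comparable to $d$. By Koebe's theorem, the image of this disc contains a disc of radius $cd$ about $1+d$.

By conformal invariance, $\psi^{-1}(\mathcal C)$ is the cluster of another arc. So every disc of radius $cd$ centered on $|w|=1+d$ has content of norm at most $Cd^D$. The shell in which $d$ is of order $2^{-j}$ is covered by $O(2^j)$ such discs. The region $1<|w|\le10$ therefore contributes at most $C\sum_j2^{j(1-D)}$, which is finite because $D>1$. ∎

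Now define the restarted variable
$$S^{(t)}=e^{Dt}\,(M'+\beta R'^D)\,\mathbf 1\{T>t\}.$$

**Lemma 3.** *All moments of $|S-S^{(t)}|$ are bounded, uniformly in $\theta$ and $t\in[0,2]$.*

*Proof.* If $T\le t$, the cluster lies in $\{|w|\le4e^2\}$, so $S\le C(\xi+\beta)$.

If $T>t$, then $R=e^tR'$, so $S-S^{(t)}=M-e^{Dt}M'$. By (5), the complement of $f_t(\{|z|>2\})$ lies in $\{|w|\le5e^t\}$. By (6),
$$|M-e^{Dt}M'|\le\mu(|w|\le5e^t)+e^{Dt}\mu'(|z|\le2)+\int_{|z|>2}\big||f_t'|^D-e^{Dt}\big|\,d\mu'.$$
The last integrand is at most $C|z|^{-2}$ by (5). The right side is therefore at most $C(\xi+\xi')$. Lemma 2 and the Markov property complete the proof. ∎

### 3.2 The spectrum

Let $P_tv(\theta)=\mathbb E_\theta[v(\theta_t);\,T>t]$. The generator $L$ of (3) satisfies, by direct differentiation,
$$Lx^{a}=\frac a{2g}\left[(a-\eta)x^{a-1}-(a+1-2\eta)x^a\right].$$
Consequently
$$x^{-\eta}(L+\lambda_0)\,x^\eta=\frac1{2g}\left[x(1-x)\partial_x^2+(1+\eta-2x)\partial_x\right],$$
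which is a Jacobi operator.

Let $m$ be the finite measure proportional to $(1-x)^{-\eta}dx$ on $(0,1)$, normalized so that $x^\eta m$ is a probability measure. Write $\langle u,v\rangle=\int uv\,dm$. Let $q_k$ be the orthonormal polynomials of $x^\eta m$, and put $\phi_k=x^\eta q_k$. Then $L\phi_k=-\lambda_k\phi_k$, and
$$q_0=1,\qquad q_1=(x-x_*)/\sigma,\qquad \sigma^2=(1-\eta^2)/12.$$

Each $\phi_k$ vanishes at $\theta=0$, and is smooth and even about $\theta=2\pi$. Itô's formula therefore gives $P_t\phi_k=e^{-\lambda_kt}\phi_k$. The suprema of the Jacobi polynomials $q_k$ grow polynomially in $k$, and polynomials determine finite measures on $[0,1]$. It follows that, for bounded $v$ and $t>0$,
$$P_tv=\sum_{k\ge0}e^{-\lambda_kt}\langle q_k,v\rangle\,\phi_k. \tag{7}$$

Let $\Pi v=\sum_{k\le1}\langle q_k,v\rangle\phi_k$. From (7), $\Pi$ commutes with $P_t$, and
$$\langle q_k,P_tv\rangle=e^{-\lambda_kt}\langle q_k,v\rangle,\qquad \|(1-\Pi)P_tv\|_\infty\le Ce^{-\lambda_2t}\|v\|_\infty\qquad(t\ge0), \tag{8}$$
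$$P_tv\le C\langle1,v\rangle\qquad(v\ge0,\ t\ge1). \tag{9}$$

### 3.3 The tail

Set $u_t(\theta)=\mathbb P_\theta(S>e^{Dt})$ for $t\in\mathbb R$. By the Markov property,
$$P_hu_t(\theta)=\mathbb P_\theta\big(S^{(h)}>e^{D(t+h)}\big). \tag{10}$$

**Lemma 4.** *Suppose that $\sup_\theta\mathbb P_\theta(S>s)=O(s^{-a})$ for some $a\ge0$. Let $0<\varepsilon<1$. Then, uniformly in $\theta$ and $h\in[0,1]$,*
$$\mathbb P_\theta(|S-s|\le s^\varepsilon)=O(s^{-1-a+\varepsilon}),\qquad \|u_{t+h}-P_hu_t\|_\infty=O\big(e^{-D(1+a-\varepsilon)t}\big). \tag{11}$$

*Proof.* Put $y=s^\varepsilon$, with $s$ large. By Lemma 3, $\mathbb P_\theta(|S-S^{(h)}|>y)$ decays faster than any power of $s$, uniformly for $h\in[0,2]$.

Take $h\in[1,2]$. Up to this negligible error, the Markov property and (9) give
$$\mathbb P_\theta(|S-s|\le y)\le\mathbb P_\theta(|S^{(h)}-s|\le2y)\le C\int m(d\vartheta)\,\mathbb P_\vartheta\big(|e^{Dh}S-s|\le2y\big).$$
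Now average over $h\in[1,2]$. For a given value of $S$, the set of $h$ with $|e^{Dh}S-s|\le2y$ has length at most $Cy/s$. It is empty unless $S>cs$. The average is therefore $O((y/s)s^{-a})$, which is the first bound.

For $h\in[0,1]$, the events $\{S>s\}$ and $\{S^{(h)}>s\}$ can differ only if $|S-s|\le y$ or $|S-S^{(h)}|>y$. The second bound follows from (10). ∎

*Proof of Theorem 1.* Suppose first that, for some $\rho\in(\lambda_1,\lambda_2)$,
$$\|u_{t+h}-P_hu_t\|_\infty\le Ce^{-\rho t}\qquad(t\ge0,\ 0\le h\le1). \tag{12}$$
For $k=0,1$, let $c_k(t)=e^{\lambda_kt}\langle q_k,u_t\rangle$. By (8) and (12),
$$|c_k(t+h)-c_k(t)|\le Ce^{-(\rho-\lambda_k)t}.$$
So $c_k(t)=a_k+O(e^{-(\rho-\lambda_k)t})$ for some constant $a_k$.

For the remaining modes, write $t=n+h$ with $n$ an integer and $0\le h<1$. Then
$$u_t=P_nu_h+\sum_{j=0}^{n-1}P_{n-1-j}\,(u_{h+j+1}-P_1u_{h+j}).$$
Applying $1-\Pi$ and using (8) and $\rho<\lambda_2$ gives $\|(1-\Pi)u_t\|_\infty\le Ce^{-\rho t}$. Hence
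$$u_t=a_0e^{-\lambda_0t}\phi_0+a_1e^{-\lambda_1t}\phi_1+O(e^{-\rho t}). \tag{13}$$

We use this twice. Lemma 4 with $a=0$ gives (12) with $\rho=D(1-\varepsilon)$, which exceeds $\lambda_1$ for small $\varepsilon$ by (2). Then (13) shows that Lemma 4 also applies with $a=\lambda_0/D$. This gives (12), and hence (13), with $\rho=2-D\varepsilon$. Setting $s=e^{Dt}$ yields (4), with $A=a_0$ and $AB=a_1/\sigma$, provided that $a_0>0$.

To prove $a_0>0$, let $N=\mu(|z|\ge3)$. Under $\mathbb P_{2\pi}$ the content is nonzero and Möbius covariant, so $\mu(|w|>100)>0$ with positive probability. By (5), this event forces $T>1$ and $N'>0$ at time 1. By (9), the function $v(\theta)=\mathbb P_\theta(N>\delta)$ therefore satisfies $\langle1,v\rangle>0$ for some $\delta>0$.

On $\{T>t\}$, (5) and (6) give $S\ge ce^{Dt}N'$. Thus
$$\mathbb P_{2\pi}(S>c\delta e^{Dt})\ge P_tv(2\pi)\sim\langle1,v\rangle e^{-\lambda_0t}.$$
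Comparison with (13) gives $a_0>0$. ∎

## 4. Amplitudes

### 4.1 Dependence on the seed

Let $K$ be a connected compact seed of logarithmic capacity $r$. Suppose that the conformal map $f$ from $\Delta$ onto its exterior, fixing $\infty$, has bounded derivative. This holds, for example, for a smooth Jordan domain. Wire an arc of harmonic measure $\theta/2\pi$ as seen from infinity.

**Corollary.** *For this seed, (4) holds with $s$ replaced by $s/r^D$ and with the same $A$ and $B$. The error constant may depend on $K$.*

*Proof.* The new variable is $S_K=\int|f'|^Dd\mu+\beta(rR)^D$. The area theorem and the bound on $f'$ give $|r^{-D}S_K-S|\le C_K\,\xi$. Apply Lemma 2 and the first bound in (11) with $a=\lambda_0/D$. ∎

The coefficient of $s^{-\Omega}$ is therefore $B\,r^{1/g}(x-x_*)$, whatever the shape of the seed. For percolation it is
$$B\,r^{3/2}\left[\sin^2(\theta/4)-\tfrac7{12}\right].$$
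At equal capacity, the coefficient in the limit of a very short arc is $-7/5$ times that of a fully wired seed. The coefficient vanishes at
$$\theta=2\arccos(-1/6).$$
For that arc, the size distribution is a pure power law up to a relative error $O(s^{-1+\varepsilon})$.

### 4.2 Nonvanishing

Let $\gamma=\lambda_1/D$. This is less than 1, and equals $77/91$ for percolation.

**Theorem 2.** *The amplitude in (4) is given by the absolutely convergent expression*
$$AB=\frac1{\lambda_1\sigma^2}\int m(d\theta)\,(x-x_*)\,\mathbb E_\theta\!\left[S^\gamma-(S^{(1)})^\gamma\right]. \tag{14}$$
*It is negative for all large $\beta$, and its zeros in $\beta>0$ are isolated. Outside these values of $\beta$, and for $x\neq x_*$, the correction exponent of $S$ is exactly $\Omega$.*

*Proof.* We have $c_1(t)\to a_1$ as $t\to\infty$, and $c_1(t)=O(e^{\lambda_1t})$ as $t\to-\infty$. So, by (8),
$$a_1=\int_{-\infty}^\infty[c_1(t)-c_1(t-1)]\,dt=\int_{-\infty}^\infty e^{\lambda_1t}\langle q_1,u_t-P_1u_{t-1}\rangle\,dt.$$
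Insert (10), and use
$$\int_{-\infty}^\infty e^{\lambda_1t}\,\mathbf 1\{S>e^{Dt}\}\,dt=S^\gamma/\lambda_1.$$
This gives (14). The exchange of integrals is justified by Lemma 3, because $|S^\gamma-(S^{(1)})^\gamma|\le|S-S^{(1)}|^\gamma$.

For complex $\beta$ with positive real part, the quantity in square brackets in (14) is holomorphic in $\beta$. The function $z^\gamma$ is $\gamma$-Hölder on the right half-plane. By the proof of Lemma 3, this quantity is therefore bounded by $C(\xi+\xi'+|\beta|)^\gamma$, with $\xi'=0$ when $T\le1$. Hence $a_1(\beta)$ is holomorphic for $\operatorname{Re}\beta>0$.

Now let $\beta\to\infty$. On $\{T>1\}$ the difference $S-S^{(1)}$ does not depend on $\beta$. Dominated convergence gives
$$\beta^{-\gamma}a_1(\beta)\to\lambda_1^{-1}\big\langle q_1,\mathbb E_\bullet[R^{\lambda_1};\,T\le1]\big\rangle.$$
The calculation that led to (14), applied with $R^D$ in place of $S$, identifies this limit as the coefficient of $e^{-\lambda_1t}\phi_1$ in $\mathbb P_\theta(T>t)$. By (7), that coefficient is
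$$\langle q_1,1\rangle=\frac{\langle1,1\rangle}\sigma\left(\frac1{2-\eta}-x_*\right)=-\frac{\langle1,1\rangle}{\sigma}\,\frac{\eta(1-\eta)}{2(2-\eta)}<0.$$
So $a_1(\beta)$ is negative for large $\beta$. Being holomorphic and not identically zero, it has isolated zeros. ∎

As a check, for the radius of a percolation cluster with $\theta=2\pi$, these formulas give a relative correction $-\tfrac{15}{77}R^{-3/2}$. This agrees with the exact law of $T$ in [8].

Theorem 2 shows that the exponent $\Omega$ is present in the joint distribution of size and radius. It allows arbitrarily small $\beta>0$, but it does not exclude an accidental zero of (14) at $\beta=0$.

## 5. Conclusions

In the scaling limit, the size distribution of a critical percolation cluster has no correction exponent below 1 other than $72/91$. This supplies the bound $\Omega\ge72/91$ that the argument from annulus crossing left open. The same statement holds for every $\kappa\in(4,8)$, with the exponent conjectured in [6]. The amplitude of the correction depends on the seed only through its capacity and the harmonic measure of its wired arc.

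Two questions remain. The first is to prove that (14) is nonzero at $\beta=0$. The simulations in [2, 6] point that way, and a zero would leave no correction exponent below 1 at all. The second is to prove (1) for a single site on a lattice, which also requires control of the corrections caused by the lattice spacing.
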